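\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ol}{\overline}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\Cat}{\mathrm{Cat}}
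\newcommand{\SMC}{\mathrm{SMC}}
\newcommand{\Lali}{\mathrm{Lali}}
\newcommand{\TAlg}{T\text{-}\mathrm{Alg}}
\newcommand{\GCat}{G\text{-}\mathrm{Cat}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}

\title{Extending homotopy theories without adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurski, Johnson, and Osorno showed that strict and lax maps of algebras for an accessible 2-monad on a complete and cocomplete 2-category present the same homotopy theory, provided certain left adjoints are weak equivalences. We prove this for every 2-monad, assuming only that the base has colax limits of arrows, and we compute the mapping spaces for the smallest such class of weak equivalences. The condition on weak equivalences is necessary whenever 2-cells act as homotopies, and the limit hypothesis cannot be omitted. The proof rests on a necessary and sufficient condition for an enlargement of the morphisms of a category to be an equivalence of homotopy theories under every object.
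\end{abstract}

\maketitle

\section*{Introduction}

A category with algebraic structure admits maps of several strengths. Strict maps are the convenient ones for constructions such as $K$-theory, but examples tend to supply strong or lax maps. One would therefore like to know that the choice has no effect once weak equivalences are inverted. For symmetric monoidal categories, and at the level of homotopy categories, this is due to Thomason \cite[Lemma 1.9.2]{Tho} and Mandell \cite[Theorem 3.9]{Man}.

The general result is a theorem of Gurski, Johnson, and Osorno \cite[\S2]{GJO}. Let $T$ be an accessible 2-monad on a complete and cocomplete 2-category $\cK$. Let $\cW_s$ be a class of weak equivalences containing each strict algebra map whose underlying 1-cell is a \emph{lali}, that is, a left adjoint with identity counit. They show that
\[
i\colon(\TAlg_s,\cW_s)\longrightarrow(\TAlg_l,\cW_l)
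\]
is an equivalence of homotopy theories for a suitable class $\cW_l$ of lax maps. The class $\cW_l$ and the inverse equivalence are both obtained from the left adjoint $Q$ of $i$, whose construction \cite{BKP} uses accessibility and cocompleteness. This leaves the following question.

\begin{problem}
Decide when an enlargement of the class of morphisms preserves a homotopy theory, without assuming that the inclusion has an adjoint. In particular, determine which of the above hypotheses on $T$, $\cK$, and $\cW_s$ are needed.
\end{problem}

Our first main result, Theorem~\ref{thm:local}, applies to any subcategory containing all the objects, with any class of weak equivalences. It characterizes the inclusions that induce an equivalence of homotopy theories under every object, and shows that these are themselves equivalences. When $Q$ exists and the weak equivalences are saturated, the criterion is exactly the counit condition of \cite[\S1]{GJO}.

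Our second main result, Theorem~\ref{thm:main}, removes every hypothesis on $T$ and every colimit hypothesis on $\cK$. Of completeness it keeps a single finite limit, the colax limit of an arrow. It also identifies the universal case: inverting just the lalis in the ordinary category $\TAlg_s$ gives an $\infty$-category with
\[
\Map(A,B)\simeq\big|N\,\TAlg_l(A,B)\big|,
\]
the classifying space of the category of lax maps. There are oplax and pseudo versions. The gain is real even for $\cK=\Cat$, where we exhibit a 2-monad for which $Q$ does not exist (Example~\ref{eg:noQ}).

We then examine the two remaining hypotheses. The statement for arbitrary $\cK$ is false, even if $\cK$ has all conical limits and all bilimits (Non-example~\ref{eg:skeletal}). The condition on lalis is necessary, up to saturation, in three situations:
\begin{itemize}
\item for any $T$, when 2-cells act as homotopies (Theorem~\ref{thm:main});
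\item for the usual operadic structures, when weak equivalences are stable under products (Theorem~\ref{thm:operad});
\item for strong symmetric monoidal functors, where retract equivalences take the place of lalis, with no assumption on the weak equivalences (Theorem~\ref{thm:strong}).
\end{itemize}
Outside these situations there are further equivalences. Theorem~\ref{thm:local} describes those that hold under every object, and we do not classify the rest (Remark~\ref{rmk:exotic}).

Several ingredients come from earlier work. Colax limits of lax maps are due to Lack \cite{Lack05}. Their use to present a lax map as a span of strict maps, an analogue of Brown's factorization lemma \cite{Bro}, is due to Bourke \cite{Bou}; Bourke and Garner \cite{BG} use such spans to describe the ordinary category $\TAlg_l$. For pseudo maps and suitably presentable $\cK$ and $T$, the computation of mapping spaces also follows from Lack's model structure \cite{Lack07}. Sufficient conditions for an equivalence of ordinary localizations, stated in terms of comma categories, were given by Kahn and Sujatha \cite{KS}. Recovering a simplicial category by localizing its underlying category is an idea of Dwyer and Kan \cite{DK}.

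\subsection*{Outline}
Section~\ref{sec:local} proves the general criterion. Section~\ref{sec:colax} verifies it in the presence of colax limits, constructs the larger class of weak equivalences, computes mapping spaces, and proves a converse. Section~\ref{sec:monads} applies these results to 2-monads and contains the examples and the necessity theorems.

\section{Local equivalences of homotopy theories}\label{sec:local}

This section gives a criterion for extending a homotopy theory that makes no reference to an adjoint. We begin with the facts about localization that we need; see \cite[Chapters 6 and 7]{Cis} for background.

\begin{convention}
We work in a universe in which the categories under discussion are small, and $\cS$ denotes the $\infty$-category of spaces in that universe. For a class $\cW$ of morphisms in a category $\cC$, let $\gamma\colon\cC\to L(\cC,\cW)$ be the $\infty$-categorical localization. Thus, for each $\infty$-category $\cD$, restriction along $\gamma$ identifies $\Fun(L(\cC,\cW),\cD)$ with the full subcategory $\Fun_\cW(\cC,\cD)$ of functors inverting $\cW$. The homotopy category $\Ho(\cC,\cW)$ is the ordinary localization. The \emph{saturation} $\ol\cW$ is the class of morphisms inverted by $\gamma$.

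A functor preserving weak equivalences is an \emph{equivalence of homotopy theories} if it induces an equivalence of localizations. By \cite[Theorem 3.8]{MG}, this agrees with the definition by classification diagrams used in \cite{GJO}.
\end{convention}

\begin{lem}\label{lem:initial}
Let $x$ be an object of $\cC$, let $R\colon\cC\to\cC$ be a functor, and let
\[
\mathrm{const}_x\xleftarrow{\;p\;}R\xrightarrow{\;q\;}\mathrm{id}_\cC
\]
be natural transformations. If $q_x$ and all components of $p$ lie in $\ol\cW$, then $\gamma x$ is initial in $L(\cC,\cW)$. In particular, $\gamma$ preserves initial objects.
\end{lem}

\begin{proof}
Since restriction along $\gamma$ is fully faithful, $\gamma q\circ(\gamma p)^{-1}$ descends to a transformation $\alpha\colon\mathrm{const}_{\gamma x}\to\mathrm{id}$ of endofunctors of $L(\cC,\cW)$. Its component $\alpha_{\gamma x}$ is invertible, so precomposition with it is a self-equivalence of $\Map(\gamma x,y)$ for each $y$. By naturality this self-equivalence is homotopic to the constant map at $\alpha_y$. Hence $\Map(\gamma x,y)$ is contractible. For the last assertion take $R=\mathrm{const}_x$ and $p=1$.
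\end{proof}

Following \cite{GJO}, a \emph{map extension} is the inclusion $i\colon\cC_\tau\to\cC_\lambda$ of a subcategory containing every object. Morphisms of $\cC_\tau$ are \emph{tight} and morphisms of $\cC_\lambda$ are \emph{loose}. Fix a class $\cW$ of tight maps.

Given a functor $\cE\to\cC_\lambda$, we write $\cE_\tau$ for the subcategory of morphisms lying over tight maps, and again $\cW$ for the class of morphisms lying over $\cW$. If $\cE=A\dn\cC_\lambda$, then $\cE_\tau=A\dn i$. Its objects are pairs $(B,f)$ with $f\colon A\to B$ loose, and its morphisms are tight maps under $A$.

\begin{defn}
The map extension $i$ is a \emph{local equivalence} for $\cW$ if
\[
(A\dn i,\cW)\longrightarrow(A\dn\cC_\lambda,\cW)
\]
is an equivalence of homotopy theories for every object $A$.
\end{defn}

\begin{thm}\label{thm:local}
For any map extension $i$ and any class $\cW$ of tight maps, the following are equivalent:
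\begin{enumerate}
\item\label{loc-a} $i$ is a local equivalence for $\cW$;
\item\label{loc-b} for every $A$, the object $(A,1_A)$ is initial in $L(A\dn i,\cW)$;
\item\label{loc-c} for every discrete opfibration $\cE\to\cC_\lambda$, the inclusion $(\cE_\tau,\cW)\to(\cE,\cW)$ is an equivalence of homotopy theories.
\end{enumerate}
When they hold, $i\colon(\cC_\tau,\cW)\to(\cC_\lambda,\cW')$ is an equivalence of homotopy theories for every class $\cW'$ between $\cW$ and its saturation in $\cC_\lambda$.
\end{thm}

\begin{proof}
Since $A\dn\cC_\lambda\to\cC_\lambda$ is a discrete opfibration, \eqref{loc-c} implies \eqref{loc-a}. The object $(A,1_A)$ is initial in $A\dn\cC_\lambda$, so \eqref{loc-a} implies \eqref{loc-b} by Lemma~\ref{lem:initial}.

Assume \eqref{loc-b}. We first prove that $Li\colon L(\cC_\tau,\cW)\to L(\cC_\lambda,\cW)$ is an equivalence. The restriction $i^*\colon\Fun(\cC_\lambda,\cS)\to\Fun(\cC_\tau,\cS)$ has a right adjoint given by Kan extension,
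\[
(i_*F)(A)=\lim_{(B,f)\in A\dn i}F(B),
\]
and the counit at $A$ is the projection indexed by $(A,1_A)$. Suppose that $F$ inverts $\cW$. Then the displayed diagram factors through $L(A\dn i,\cW)$. A limit in $\cS$ is the space of maps from the constant diagram at a point, and restriction along a localization is fully faithful. The limit may therefore be taken over $L(A\dn i,\cW)$, where $(A,1_A)$ is initial. So the counit $i^*i_*F\to F$ is invertible.

It follows that $i_*F$ inverts $\cW$, and the adjunction restricts to
\[
i^*\colon\Fun_\cW(\cC_\lambda,\cS)\rightleftarrows\Fun_\cW(\cC_\tau,\cS)\colon i_*.
\]
By a triangle identity, $i^*$ inverts the unit of the restricted adjunction. As $i$ is bijective on objects, $i^*$ is conservative, so the unit is invertible too. Thus $(Li)^*$ is an equivalence, and so is its left adjoint. That left adjoint sends $\Map(A,-)$ to $\Map(iA,-)$, so $Li$ is fully faithful by the Yoneda lemma. It is also essentially surjective, hence an equivalence. Replacing $\cW$ by $\cW'$ does not change the localization of $\cC_\lambda$, which proves the last assertion.

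Finally, let $\cE\to\cC_\lambda$ be a discrete opfibration and let $e$ lie over $A$. The projection is an isomorphism $e\dn\cE\cong A\dn\cC_\lambda$ that preserves and reflects tight maps and weak equivalences. Hence the map extension $\cE_\tau\to\cE$ also satisfies \eqref{loc-b}, and what we have just proved gives \eqref{loc-c}.
\end{proof}

The next statement recovers the equivalence in the first main theorem of \cite{GJO} and supplies a converse.

\begin{cor}\label{cor:adjoint}
Suppose that $i$ has a left adjoint $Q$ with counit $\varepsilon$. If the components of $\varepsilon$ lie in $\cW$, then $i$ is a local equivalence. If $i$ is a local equivalence, then they lie in $\ol\cW$.
\end{cor}

\begin{proof}
Let $\eta$ be the unit. The object $(QA,\eta_A)$ is initial in $A\dn i$, hence in its localization. Condition \eqref{loc-b} therefore holds exactly when each $\varepsilon_A\colon(QA,\eta_A)\to(A,1_A)$ is invertible in $L(A\dn i,\cW)$. This is so if $\varepsilon_A\in\cW$. Conversely, projecting to $\cC_\tau$ shows that it forces $\varepsilon_A\in\ol\cW$.
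\end{proof}

\section{Colax limits creating weak equivalences}\label{sec:colax}

In this section $\cA$ is an \emph{$\mathcal F$-category} \cite{LS}: a 2-category $\cA_\lambda$ together with a class of tight 1-cells that contains the identities and is closed under composition. Localizations always refer to the underlying map extension of ordinary categories, $i\colon\cA_\tau\to\cA_\lambda$.

\begin{defn}
A \emph{tight lali} is a tight map having a loose right adjoint with identity counit. We write $\Lali$ for the class of these.
\end{defn}

\begin{defn}[{\cite{Bou}}]
A \emph{colax limit} of a loose map $f\colon A\to B$ is an object $C_f$ with tight maps $p_f\colon C_f\to A$ and $q_f\colon C_f\to B$ and a 2-cell $\sigma_f\colon q_f\Rightarrow fp_f$, subject to two conditions.
\begin{enumerate}
\item For each $X$, the functor $t\mapsto(p_ft,q_ft,\sigma_ft)$ is an isomorphism from $\cA_\lambda(X,C_f)$ to the comma category of triples $(u,v,\alpha\colon v\Rightarrow fu)$.
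\item The map $\langle u,v,\alpha\rangle$ corresponding to a triple is tight whenever $u$ and $v$ are.
\end{enumerate}
A 2-category is regarded as an $\mathcal F$-category with all maps tight.
\end{defn}

For the rest of the section, assume that every loose map has a colax limit. Put $r_f=\langle1_A,f,1_f\rangle$, so that
\[
p_fr_f=1_A,\qquad q_fr_f=f.
\]
The pair $(1_{p_f},\sigma_f)$ defines a 2-cell $1\Rightarrow r_fp_f$ whose whiskerings with $p_f$ and with $r_f$ are identities. Thus $p_f$ is a tight lali. When $f=1_A$ we write $A^{[1]}$, $p_A$, $q_A$, and $r_A$. In this case $r_A$ is tight.

\begin{thm}\label{thm:colax}
Let $\cW$ be a class of tight maps containing $p_f$ for every loose map $f$. Then $i$ is a local equivalence for $\cW$, and hence $(\cA_\tau,\cW)\to(\cA_\lambda,\cW)$ is an equivalence of homotopy theories.
\end{thm}

\begin{proof}
Fix $A$. Define an endofunctor $R$ of $A\dn i$ by $R(B,f)=(C_f,r_f)$ on objects and by
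\[
Ru=\langle p_f,\,uq_f,\,u\sigma_f\rangle\colon C_f\to C_{uf}
\]
on a morphism $u\colon(B,f)\to(B',uf)$. The map $Ru$ is tight and satisfies $Ru\circ r_f=r_{uf}$. Functoriality follows from the universal property. The projections are natural transformations
\[
(A,1_A)\xleftarrow{\;p_f\;}(C_f,r_f)\xrightarrow{\;q_f\;}(B,f)
\]
in $A\dn i$, and the first has components in $\cW$. Since $r_A$ is tight, it is a common section of $p_A$ and $q_A$ in $A\dn i$. So $q_A$ is inverted in $L(A\dn i,\cW)$. By Lemma~\ref{lem:initial}, condition \eqref{loc-b} of Theorem~\ref{thm:local} holds.
\end{proof}

Colax limits also tell us which loose maps should be weak equivalences.

\begin{prop}\label{prop:class}
Suppose that $\cW$ contains $\Lali$ and has the 2-out-of-3 property. Then
\[
\cW_\lambda=\{f\mid q_f\in\cW\}
\]
is the only class of loose maps that has the 2-out-of-3 property and whose tight members are exactly $\cW$. The inclusion $(\cA_\tau,\cW)\to(\cA_\lambda,\cW_\lambda)$ is an equivalence of homotopy theories. If $\cW$ is saturated, so is $\cW_\lambda$.
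\end{prop}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] If $p\in\cW$, the map $q$ is tight, and there is a 2-cell $\alpha\colon q\Rightarrow fp$, then $f\in\cW_\lambda$ if and only if $q\in\cW$.
\end{itemize}
Indeed, $t=\langle p,q,\alpha\rangle$ is tight and lies in $\cW$ because $p_ft=p$, while $q_ft=q$. Taking $p=1$ in $(*)$ shows that the tight members of $\cW_\lambda$ are exactly $\cW$.

Let $f$ and $g$ be composable and put $h=gq_f$. There are 2-cells $q_h\Rightarrow gq_fp_h\Rightarrow gfp_fp_h$, so by $(*)$ we have $gf\in\cW_\lambda$ if and only if $q_h\in\cW$. The tight map
\[
t=\langle q_fp_h,\,q_h,\,\sigma_h\rangle\colon C_h\to C_g
\]
satisfies $p_gt=q_fp_h$ and $q_gt=q_h$. Consequently $f$, $g$, and $gf$ lie in $\cW_\lambda$ precisely when $t$, $q_g$, and $q_gt$, respectively, lie in $\cW$. This proves 2-out-of-3.

Any class with the two stated properties contains $r_f$, because $p_fr_f=1$. It then contains $f=q_fr_f$ if and only if it contains $q_f$, which gives uniqueness.

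The same equations show that $f$ is inverted in $L(\cA_\lambda,\cW)$ if and only if $q_f$ is. By Theorem~\ref{thm:colax}, this happens if and only if $q_f\in\ol\cW$. The last two assertions follow.
\end{proof}

Let $|\cA_\lambda|$ be the $\infty$-category presented by the simplicial category with the objects of $\cA$ and with hom-objects the nerves $N\cA_\lambda(A,B)$. It receives a canonical functor from the underlying category of $\cA_\lambda$. This functor inverts every 1-cell that has an adjoint.

\begin{thm}\label{thm:mapping}
The canonical functor $L(\cA_\tau,\Lali)\to|\cA_\lambda|$ is an equivalence.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:colax} it suffices to treat $L=L(\cA_\lambda,\Lali)\to|\cA_\lambda|$. This functor is essentially surjective, so we compare mapping spaces into a fixed object $B$.

The cotensors $B^{[n]}$ exist in $\cA_\lambda$: take $B^{[0]}=B$, and let $B^{[n+1]}$ be the colax limit of the map $B^{[n]}\to B$ evaluating at the first vertex. Evaluation at the last vertex is then a composite of maps of the form $p_f$. Its section, the diagonal $B\to B^{[n]}$, is therefore inverted in $L$. The structure maps of the simplicial object $[n]\mapsto B^{[n]}$ commute with the diagonals, so they are inverted as well.

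Now work with presheaves of spaces on the underlying category of $\cA_\lambda$, and let $y$ be the Yoneda embedding. The presheaf $h=|N\cA_\lambda(-,B)|$ is the colimit over $\Delta^{\mathrm{op}}$ of the presheaves $y(B^{[n]})$. Thus, for each presheaf $F$ inverting $\Lali$,
\[
\Map(h,F)\simeq\lim_{[n]\in\Delta}F(B^{[n]})\simeq F(B)\simeq\Map(yB,F).
\]
Since $h$ itself inverts $\Lali$, the map $yB\to h$ is the reflection of $yB$ into such presheaves. By the Yoneda lemma in $L$, so is $yB\to\Map_L(\gamma-,\gamma B)$. The comparison $\Map_L(\gamma-,\gamma B)\to h$ is a map under $yB$ between two reflections, hence an equivalence.
\end{proof}

We finish the section with a converse to Theorem~\ref{thm:colax}.

\begin{defn}
A class $\cW$ of tight maps is \emph{homotopy invariant} if any two tight maps joined by a 2-cell are equal in $\Ho(\cA_\tau,\cW)$.
\end{defn}

Equivalently, $p_A\in\ol\cW$ for all $A$. In one direction, apply the definition to the unit $1\Rightarrow r_Ap_A$. In the other, a functor that inverts $p_A$ identifies it with $q_A$, as they have a common section. It then identifies the two ends of any 2-cell $\alpha\colon v\Rightarrow u$ between maps into $A$, since these are $q_A$ and $p_A$ composed with $\langle u,v,\alpha\rangle$.

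\begin{thm}\label{thm:converse}
Let $\cW$ be homotopy invariant. Then $i$ induces an equivalence
\[
L(\cA_\tau,\cW\cup\Lali)\simeq L(\cA_\lambda,\cW),
\]
and the following are equivalent:
\begin{enumerate}
\item\label{cv-a} $\Lali\subseteq\ol\cW$;
\item\label{cv-b} $i$ is a local equivalence for $\ol\cW$;
\item\label{cv-c} $(\cA_\tau,\cW)\to(\cA_\lambda,\cW')$ is an equivalence of homotopy theories for some $\cW'\supseteq\cW$;
\item\label{cv-d} the functor $\cA_\tau\to\Ho(\cA_\tau,\cW)$ extends to a functor on $\cA_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be a functor from $\cA_\lambda$ to an ordinary category that inverts $\cW$. It inverts each $p_A$, so by the argument just given it identifies loose maps joined by a 2-cell. Applying this to units, we see that $G$ inverts $\Lali$.

Taking $G$ to be the functor to $\Ho(\cA_\lambda,\cW)$ gives $L(\cA_\lambda,\cW)=L(\cA_\lambda,\cW\cup\Lali)$, and Theorem~\ref{thm:colax} then gives the displayed equivalence. Taking $G$ to be an extension as in \eqref{cv-d} shows that \eqref{cv-d} implies \eqref{cv-a}. Next, \eqref{cv-a} implies \eqref{cv-b} by Theorem~\ref{thm:colax}, and \eqref{cv-b} implies \eqref{cv-c} with $\cW'=\cW$ by Theorem~\ref{thm:local}. Under \eqref{cv-c}, the functor $\Ho(i)$ is an equivalence and is bijective on objects. It is thus an isomorphism, and its inverse provides the extension in \eqref{cv-d}.
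\end{proof}

\section{Applications to arbitrary 2-monads}\label{sec:monads}

Let $T$ be a 2-monad on a 2-category $\cK$. We write $\TAlg_s$, $\TAlg_l$, $\TAlg_{op}$, and $\TAlg_{ps}$ for the strict algebras with strict, lax, oplax, and pseudo maps. The three weak variants can be treated together.

\begin{notn}
Let $\cK_l=\cK$. Let $\cK_{op}$ be $\cK$ with its 2-cells reversed, and let $\cK_{ps}$ be $\cK$ with only its invertible 2-cells. For $\omega\in\{l,op,ps\}$, the 2-monad $T$ acts on $\cK_\omega$ with the same algebras and strict maps, and the lax maps for this action are the $\omega$-maps. We give $\TAlg_\omega$ the algebra 2-cells coming from $\cK_\omega$ and declare the strict maps tight.

Let $\cR_\omega$ be the class of strict maps whose underlying 1-cell is a lali in $\cK_\omega$. In $\cK$, these are respectively the left adjoints with identity counit, the right adjoints with identity unit, and the retract equivalences.
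\end{notn}

Colax limits of arrows in $\cK_\omega$ are supplied by colax, lax, or pseudo limits of arrows in $\cK$, respectively. All three exist if $\cK$ has finite weighted limits. We need two published facts, valid for every 2-monad.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item\label{kn-a} \textup{(Lack \cite{Lack05}; see also \cite{LS}.)} If $\cK$ has colax limits of arrows, or of all diagrams indexed by small categories, then so does $\TAlg_l$. They are computed in $\cK$, their projections are strict, and a lax map into the limit is strict if its composites with the projections are.
\item\label{kn-b} \textup{(Kelly \cite{Kel}.)} If the underlying 1-cell of a strict map has a right adjoint in $\cK$, then the adjunction lifts to $\TAlg_l$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:main}
Let $T$ be any 2-monad on a 2-category $\cK$, let $\omega\in\{l,op,ps\}$, and suppose that $\cK_\omega$ has colax limits of arrows.
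\begin{enumerate}
\item\label{main-a} Let $\cW_s$ be a class of strict maps that contains $\cR_\omega$ and has the 2-out-of-3 property. There is a unique class $\cW_\omega$ of $\omega$-maps that has the 2-out-of-3 property and whose strict members are $\cW_s$. The inclusion
\[
i\colon(\TAlg_s,\cW_s)\longrightarrow(\TAlg_\omega,\cW_\omega)
\]
is an equivalence of homotopy theories, and $i$ is a local equivalence for $\cW_s$.
\item\label{main-b} There is an equivalence $L(\TAlg_s,\cR_\omega)\simeq|\TAlg_\omega|$. In particular, the space of maps from $A$ to $B$ in this localization is $|N\,\TAlg_\omega(A,B)|$.
\item\label{main-c} Let $\cW_s$ be any homotopy invariant class. Then $i$ is an equivalence of homotopy theories for some class of $\omega$-maps containing $\cW_s$ if and only if $\cR_\omega\subseteq\ol{\cW_s}$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:known} to $\cK_\omega$. By part \eqref{kn-a}, the $\mathcal F$-category $\TAlg_\omega$ has colax limits of loose maps. By part \eqref{kn-b}, its tight lalis are exactly $\cR_\omega$. Now use Theorem~\ref{thm:colax} with Proposition~\ref{prop:class} for the first assertion, Theorem~\ref{thm:mapping} for the second, and Theorem~\ref{thm:converse} for the third.
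\end{proof}

\begin{rmk}
By uniqueness, $\cW_\omega$ is the class constructed in \cite{GJO} whenever their hypotheses hold. For the same reason, if $\cW_s$ is the preimage of a 2-out-of-3 class under a functor defined on all $\omega$-maps, then $\cW_\omega$ is the preimage of that class too.

In \cite{GJO} weak equivalences are also required to include the isomorphisms. This holds for $\cW_\omega$ if $\cW_s$ is saturated. It also holds if $\cK$ has pseudo limits of arrows. Indeed, an isomorphism $f$ in $\TAlg_\omega$ is a pseudo map, and its colax limit in $\TAlg_{ps}$ gives strict maps $p$ and $q$ with $q\cong fp$. Both are retract equivalences in $\cK$, so $(*)$ gives $f\in\cW_\omega$.
\end{rmk}

An adjoint equivalence automatically passes to diagram categories. That consequence of \cite{GJO} also survives without accessibility or cocompleteness.

\begin{cor}
In the situation of Theorem~\ref{thm:main}\eqref{main-a}, suppose that $\cK$ is complete. For each small category $J$, the inclusion
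\[
\Fun(J,\TAlg_s)\longrightarrow\Fun(J,\TAlg_\omega)
\]
is an equivalence of homotopy theories for the levelwise weak equivalences.
\end{cor}

\begin{proof}
Here $\Fun$ refers to the underlying ordinary categories. Let $\cB_\lambda$ be the full subcategory of the target on the diagrams of strict maps. With modifications as 2-cells and levelwise strict transformations as tight maps, it is an $\mathcal F$-category whose colax limits are computed levelwise. A map $f$ that is levelwise in $\cW_\omega$ has $q_f$ levelwise in $\cW_s$. So Theorem~\ref{thm:colax} shows that $\Fun(J,\TAlg_s)\to\cB_\lambda$ is an equivalence of homotopy theories.

Given any $X\colon J\to\TAlg_\omega$, let $RX(j)$ be the colax limit of the diagram $(v\colon j\to k)\mapsto X(k)$ on $j\dn J$, with projections $\pi_v$. Restriction of cones along $j'\dn J\to j\dn J$ defines the transition maps of $RX$, and these are strict by Proposition~\ref{prop:known}\eqref{kn-a}. We obtain a functor $R\colon\Fun(J,\TAlg_\omega)\to\cB_\lambda$.

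The commuting cone $(X(v))_v$ induces $s_j\colon X(j)\to RX(j)$, natural in $j$ and $X$, with $\pi_{1_j}s_j=1$. The 2-cells $\pi_v\Rightarrow X(v)\pi_{1_j}$ of the universal cone assemble to a 2-cell $1\Rightarrow s_j\pi_{1_j}$, whose whiskerings with $\pi_{1_j}$ and $s_j$ are identities. Hence $\pi_{1_j}\in\cR_\omega$ and $s_j\in\cW_\omega$. It follows that $R$ preserves weak equivalences, and $s$ exhibits $R$ as a homotopy inverse to the inclusion of $\cB_\lambda$.
\end{proof}

\subsection{Examples}
For a nonempty set $S$, let $ES$ be the category with object set $S$ and exactly one morphism between any two objects. Let $\mathit{we}$ denote the maps inducing weak homotopy equivalences on nerves. Since adjoint functors lie in $\mathit{we}$, Theorem~\ref{thm:main} applies with this class to \emph{every} 2-monad on the 2-category $\Cat$ of small categories.

\begin{example}[A 2-monad with no classifier]\label{eg:noQ}
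We construct a 2-monad on $\Cat$ for which $\TAlg_s\to\TAlg_\omega$ has no left adjoint when $\omega$ is $l$ or $ps$. The use of power sets follows Ad\'amek's example of a monad whose algebras are not cocomplete \cite{Ada}.

Let $M(X)$ be the set of noninvertible arrows of $X$, and put $FX=E(\mathcal P M(X))$. A functor $u\colon X\to Y$ acts by $S\mapsto u(S)\cap M(Y)$. This is functorial because functors preserve isomorphisms, and it extends uniquely to 2-cells. Since $FX$ is a groupoid, the inclusion $\iota$ of $X$ in
\[
TX=X\sqcup FX
\]
induces an isomorphism $F\iota$. Then $T$ is a 2-monad with unit $\iota$, whose multiplication $TX\sqcup FTX\to TX$ is the identity on the first summand and $(F\iota)^{-1}$ on the second. An algebra is a category $A$ with a functor $a\colon FA\to A$. A lax map is a functor $f$ with an arbitrary transformation $\bar f\colon b\circ Ff\Rightarrow f\circ a$.

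Take $A=[1]$ with $a$ constant at $0$. Suppose that $\eta\colon A\to(Q,c)$ is an $\omega$-map through which every $\omega$-map out of $A$ factors by a strict map. For an infinite cardinal $\kappa$, let $B=E\kappa\times[1]$, and let $e_\alpha$ be the arrow $(\alpha,0)\to(0,1)$. Define $b(S)=(\beta,0)$, where $\beta$ is the least ordinal with $e_\beta\notin S$, or $\beta=0$ if there is none. The functor $f(t)=(0,t)$ is a pseudo map $A\to B$ in a unique way. So $f=g\eta$ for some strict $g$.

We show by induction that every $e_\alpha$ is in the image of $g$. Suppose that $g(d_\xi)=e_\xi$ for $\xi<\alpha$. The $d_\xi$ are noninvertible, so $S=\{d_\xi\mid\xi<\alpha\}$ is an object of $FQ$, and strictness gives $gc(S)=(\alpha,0)$. The composite
\[
c(S)\cong c(\varnothing)\xrightarrow{\;\bar\eta\;}\eta(0)\longrightarrow\eta(1)
\]
is sent by $g$ to an arrow $(\alpha,0)\to(0,1)$, which can only be $e_\alpha$. Thus the small category $Q$ has at least $\kappa$ arrows for every $\kappa$, a contradiction.
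\end{example}

\begin{example}[Finite structured categories]
The colax limit of a functor between finite categories is finite. Proposition~\ref{prop:class} therefore applies to the full sub-$\mathcal F$-category of $\TAlg_\omega$ on the finite algebras, for any $T$ on $\Cat$. For instance, \emph{finite} symmetric monoidal categories have the same homotopy theory with strict, strong, lax, or oplax maps, with respect to $\mathit{we}$. This cannot be obtained by restricting $Q$, whose values are infinite.
\end{example}

\begin{example}[Categories with a group action]
Let $T=G\times-$ for a nontrivial discrete group $G$. Let $\cW$ be the class of equivariant functors that lie in $\mathit{we}$ on $H$-fixed points for every subgroup $H$. It is shown in \cite[\S2]{GJO} that $Q\dashv i$ is not an adjoint equivalence for this class and pseudo maps. We can say what the pseudo maps compute.

The class $\cW$ is homotopy invariant, since $p_A$ has an equivariant inverse up to equivariant isomorphism. Both $\cW$ and $\cR_{ps}$ lie in $\mathit{we}$. Conversely, if $u\in\mathit{we}$, then $EG\times u\in\cW$, and the projections $EG\times X\to X$ lie in $\cR_{ps}$. So Theorem~\ref{thm:converse} gives
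\[
L(\GCat_{ps},\cW)\simeq L(\GCat_s,\mathit{we}).
\]
The functor $X\mapsto\pi_0(X^G)$ inverts $\cW$ but not $EG\to*$. Hence, by Theorem~\ref{thm:main}\eqref{main-c}, no choice of weak equivalences on $\GCat_{ps}$ makes the inclusion of $(\GCat_s,\cW)$ an equivalence of homotopy theories.
\end{example}

\subsection{Necessity of the hypotheses}
We first show that the assumption on $\cK$ cannot be dropped.

\begin{nonexample}[Skeletal groupoids]\label{eg:skeletal}
Let $\cK$ be the full sub-2-category of $\Cat$ on the skeletal groupoids. It is closed under products and equalizers. It is also biequivalent to the 2-category of all groupoids, so it has all bilimits and bicolimits. Let $T=\mathbb Z/2\times-$. An adjunction between skeletal groupoids consists of isomorphisms, so the class $\cW_s$ of strict isomorphisms satisfies the conditions of Theorem~\ref{thm:main}\eqref{main-a} for each $\omega$.

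Give the one-object groupoid $\Sigma_3$ two actions: the trivial one, and conjugation by a transposition $t$. These algebras are not strictly isomorphic, so they are not isomorphic in $L(\TAlg_s,\cW_s)=\TAlg_s$. But the identity functor, with structure cell $t$ at the generator, is an isomorphism between them in $\TAlg_\omega$. Therefore $i$ is not an equivalence for any choice of $\cW_\omega$.
\end{nonexample}

Next we show that in the motivating examples homotopy invariance is itself forced. The following theorem covers monoidal, braided, symmetric, permutative, and $n$-fold monoidal categories.

\begin{thm}\label{thm:operad}
Let $T$ be the 2-monad of an operad $\cO$ in $\Cat$ such that $\cO(0)$ has a terminal object. Let $\cW_s\subseteq\cW_l$ be classes of strict and lax maps, with $A\times w\in\cW_l$ for all algebras $A$ and all $w\in\cW_l$. If $(\TAlg_s,\cW_s)\to(\TAlg_l,\cW_l)$ is an equivalence of homotopy theories, then $\cR_l\subseteq\ol{\cW_s}$.
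\end{thm}

\begin{proof}
Identify the two homotopy categories and call the result $H$. By Theorem~\ref{thm:main}\eqref{main-c}, it suffices to show that $\cW_s$ is homotopy invariant.

Make $[1]$ an algebra by letting every operation act as the maximum, with the empty maximum equal to $0$. Its two objects give lax maps $e_0,e_1\colon*\to[1]$. The initial algebra $\cO(0)$ remains initial in $H$ by Lemma~\ref{lem:initial}. Hence $e_0$ and $e_1$ agree in $H$ after composition with $\cO(0)\to*$. This map has a lax section by Proposition~\ref{prop:known}\eqref{kn-b}, so $e_0=e_1$ in $H$. The functor $A\times-$ descends to $H$ by hypothesis, and thus $A\times e_0=A\times e_1$ in $H$ for every $A$.

Let $\alpha\colon f_0\Rightarrow f_1$ be an algebra 2-cell between strict maps $A\to B$, and view it as a functor $m\colon A\times[1]\to B$. For $o\in\cO(n)$ and $t=\max(t_1,\dots,t_n)$, applying $\alpha$ in the positions with $t_k<t$ gives a morphism
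\[
o(f_{t_1}a_1,\dots,f_{t_n}a_n)\longrightarrow o(f_ta_1,\dots,f_ta_n)=f_t\,o(a_1,\dots,a_n).
\]
These morphisms are equivariant and unital. The equation $o(\alpha_{a_1},\dots,\alpha_{a_n})=\alpha_{o(a_1,\dots,a_n)}$ shows that they are natural and compatible with operadic composition. So $m$ is a lax map. The same equation for $n=0$ shows that $m\circ(A\times e_t)=f_t$ as lax maps, for $t=0,1$. Hence $f_0=f_1$ in $H$.
\end{proof}

For strong symmetric monoidal functors we can determine all classes that extend. Write $\SMC_s$ and $\SMC_{ps}$ for symmetric monoidal categories with strict and with strong maps.

\begin{thm}\label{thm:strong}
Let $\cW_s$ be an arbitrary class of strict symmetric monoidal functors. The inclusion $(\SMC_s,\cW_s)\to(\SMC_{ps},\cW_{ps})$ is an equivalence of homotopy theories for some $\cW_{ps}\supseteq\cW_s$ if and only if $\cR_{ps}\subseteq\ol{\cW_s}$.
\end{thm}

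\begin{proof}
Sufficiency is Theorem~\ref{thm:colax} applied to $\ol{\cW_s}$. For necessity, again identify the two homotopy categories with $H$.

Let $\rho_A\colon A\to A$ be the functor $a\mapsto a\otimes I$, with the strong structure that makes the right unitor $\rho_A\cong1_A$ monoidal. Strict maps commute with $\rho$. As $H$ is generated by strict maps and inverses of some of them, $\rho$ is natural for all morphisms of $H$.

Redefining $a\otimes I$ to be $a$, and transporting the structure along the right unitor, gives an object $A'$ that is isomorphic to $A$ in $\SMC_{ps}$ and has identity right unitor. Then $\rho_{A'}=1$. By naturality, $\rho_A=1$ in $H$ for every $A$.

Now give $E=E\{0,1\}$ the symmetric monoidal structure with unit $0$ and with $s\otimes t=1$ for all $s,t$. Every functor from a symmetric monoidal category to $E$ is strong symmetric monoidal in exactly one way. Let $j_t\colon A\to A\times E$ have components $1_A$ and the constant functor at $t$. We have
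\[
\rho_{A\times E}\circ j_0=j_1\circ\rho_A,
\]
so $j_0=j_1$ in $H$. A monoidal isomorphism $f_0\cong f_1$ of strong maps $A\to B$ defines a functor $m\colon A\times E\to B$ isomorphic to $f_0\circ\mathrm{pr}_A$. With the transported strong structure it satisfies $mj_t=f_t$. Thus $f_0=f_1$ in $H$. So $\cW_s$ is homotopy invariant for $\omega=ps$, and Theorem~\ref{thm:main}\eqref{main-c} applies.
\end{proof}

\begin{rmk}\label{rmk:exotic}
Two examples show the limits of these converses.

First, take pointed categories, which are algebras for an operad with $\cO(0)=*$. Here $QA$ freely adjoins a new base point with an arrow to the old one. Collapsing the objects in the component of the base point defines a functor from $\TAlg_l$ to pointed sets. Let $\cW_s$ be the saturated class of strict maps that it inverts. This class contains the counit, so $i$ is a local equivalence by Corollary~\ref{cor:adjoint}. Yet it omits $p_A$ for $A=*\sqcup[1]$, pointed at $*$. So neither homotopy invariance in Theorem~\ref{thm:main}\eqref{main-c} nor stability under products in Theorem~\ref{thm:operad} can be omitted in general.

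Second, take the 2-monad on $\Cat\times\Cat$ whose algebras are functors $X_0\to X_1$. Let $\cW_s$ be the saturated class of strict maps that are invertible on $X_1$. For both strict and lax maps, evaluation at $1$ has the fully faithful left adjoint $Y\mapsto(\varnothing\to Y)$, with counit in $\cW_s$. Both localizations are therefore the ordinary category $\Cat$, and $i$ is an equivalence. However, $Q(*\to*)=(*\to[1])$, so the counit of $Q\dashv i$ is not in $\cW_s$. Thus an equivalence of homotopy theories need not be a local equivalence.
\end{rmk}

\end{document}
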